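# Algebraic exponential parts and effective resolution of turning points for Pfaffian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider completely integrable Pfaffian systems with rational coefficients, in any number of variables and with an arbitrary singular locus. Let the system have $n$ variables, rank $r$ and coefficients of degree at most $m$. We prove that its exponential parts along all arcs are the polar parts of the roots of $n+1$ polynomials whose coefficients have degree at most $r^2(m+2)$. Consequently, all turning points are resolved by principalizing one ideal generated in degree at most $2r^3(m+2)$. This makes the Kedlaya–Mochizuki theorem effective, with a bound that is independent of $n$ and has optimal order in $m$. Both results extend to all smooth projective varieties. We also show that irregularity cannot in general be measured by a single ideal, and we give an algorithm for the formal solutions.

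## 1. Introduction

### Previous results

Abbas, Barkatou and Maddah [ABM] compute the exponential parts and formal solutions of integrable Pfaffian systems in two variables with normal crossings. They ask for the same with general crossings, and with any number of variables. Barkatou, Jaroschek and Maddah [BJM] obtain the exponential parts in several variables. They still assume that the $i$-th equation has poles only on $x_i=0$, and their rank reduction is unconditional only in two variables.

A general system has *turning points*, where no formal solution of the classical shape exists. The origin for $e^{y/x}$ is an example. The best known results about them are the following.

* Kedlaya [K1, K2] and Mochizuki [M1, M2] proved Sabbah's conjecture that some blow-up removes all turning points. Kedlaya [K3] describes a greedy procedure for this, with no bound on its length.
* Hu and Teyssier [HT] bound the degree of the turning locus polynomially in the rank and irregularity. In higher dimension this controls the first centre to be blown up, but not the whole resolution.
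* Mochizuki [M3] proved in 2026 that, for bounded rank and irregularity, the resolutions can be chosen in a bounded family, as Esnault and Langer expected. His proof uses wild harmonic bundles, and the statement gives no explicit bound.

We describe all exponential parts by finitely many polynomials of explicit degree, and deduce an explicit bound for the resolution.

### Setting

Let $X$ be a smooth connected complex projective variety of dimension $n$, with a very ample class $H$. Let $D$ be a reduced divisor with arbitrary singularities. Let $M$ be an algebraic vector bundle of rank $r$ with integrable connection on $U=X\setminus D$.

An *arc* is a morphism $\gamma:\operatorname{Spec}\mathbb C[[t]]\to X$ whose generic point lies in $U$. The ordinary differential system $\gamma^*M$ has a formal fundamental matrix
$$\Phi\, t^{\Lambda}\exp\operatorname{diag}(q_1,\dots,q_r),$$
where the $q_i$ are polynomials without constant term in a root of $1/t$. We write $\operatorname{Exp}(\gamma)$ for the multiset $\{q_i\}$ of *exponential parts*.

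For a component $E$ of $D$, let $\rho_E$ be the largest pole order of the $q_i$ on a general arc transversal to $E$. Put
$$\kappa=(K_X+(n+1)H)\cdot H^{n-1},\qquad d=\kappa+\sum_E(1+\rho_E)\deg E .$$

For $X=\mathbb P^n$ we have $\kappa=0$. Consider an integrable system $f\,\partial F/\partial x_i=A_iF$ $(1\le i\le n)$, where $f$ and the entries of the $A_i$ are polynomials of degree at most $m$. The components of $f=0$ contribute at most $\deg f$ to $d$. The hyperplane at infinity contributes at most $m-\deg f+2$. Hence $d\le m+2$.

### Results

**Definition.** A *resolvent of degree $\delta$* is a vector space $\mathcal P$ of polynomials $P=a_PT^r+\cdots$, of degree at most $r$ in $T$ and with coefficients in $H^0(X,\mathcal O(\delta H))$, such that:

1. the ideal sheaf $\mathfrak a$ generated by the $a_P$ is nonzero;
2. whenever an arc $\gamma$ and $P\in\mathcal P$ satisfy $\operatorname{ord}_\gamma a_P=\operatorname{ord}_\gamma\mathfrak a<\infty$, the polar parts of the $r$ roots of $P(\gamma(t),T)$ form the multiset $\operatorname{Exp}(\gamma)$.

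Given a basis of $\mathcal P$ and an arc, one thus picks the basis element whose leading coefficient vanishes least and applies Newton–Puiseux.

**Theorem A.** *$M$ has a resolvent of degree $\lfloor r^2d\rfloor$ and dimension at most $n+1$.*

Consider a point where the polar divisor is $z_1\cdots z_l=0$. We say that $M$ has *good formal structure* there if, after adjoining roots of $z_1,\dots,z_l$, it has a fundamental matrix
$$\Phi\, z_1^{\Lambda_1}\cdots z_l^{\Lambda_l}\,e^{Q},\qquad \Phi\in GL_r\big(\mathbb C[[z]][1/z_1\cdots z_l]\big),\quad Q=\operatorname{diag}(\varphi_i). \tag{1}$$
Here the $\Lambda_k$ are constant and commute with each other and with $Q$. Each $\varphi_i$ and each $\varphi_i-\varphi_j$ is required to be a power series, or a unit times a monomial with nonpositive exponents. This is the convention of [K1]. The other points are the turning points.

For a prime divisor $E$ on a modification of $X$, let $\operatorname{Irr}_EM$ be the sum of the pole orders of the $q_i$ on a general transversal arc.

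**Theorem B.** *Let $\delta=\lfloor r^2d\rfloor$. There are nonzero ideal sheaves $\mathfrak a,\mathfrak b,\mathfrak d$, generated in degrees $\delta,\ \delta,\ (2r-2)\delta$, such that for every prime divisor $E$ over $X$,*
$$\operatorname{Irr}_EM=\operatorname{ord}_E\mathfrak a-\operatorname{ord}_E\mathfrak b,\qquad \operatorname{Irr}_E\operatorname{End}M=(2r-2)\operatorname{ord}_E\mathfrak a-\operatorname{ord}_E\mathfrak d .$$
*The ideal $J=\mathfrak a\mathfrak b\mathfrak d$ is generated in degree at most $2r^3d$. Let $Y\to X$ be any smooth modification on which $J$ becomes invertible and the preimage of $D$ has simple normal crossings. Then $M$ has no turning points on $Y$.*

Linear growth in $d$ is necessary (§6). So is the use of a quotient of two ideals:

**Proposition C.** *There is a rank 2 system on $\mathbb C^3$ for which no nonzero multiple of $E\mapsto\operatorname{Irr}_E$ is the order function of a fractional ideal near the origin.*

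In particular, a one-dimensional resolvent need not exist. The proposition also contradicts the assertion in [K3] (arXiv version of February 2019) that the irregularity is always the b-divisor of an "irregularity sheaf". It does not affect the nefness statement there.

**Theorem D.** *There is an algorithm which, given any integrable Pfaffian system over $\overline{\mathbb Q}(x_1,\dots,x_n)$, computes:*

* *a modification $Y\to\mathbb P^n$ without turning points;*
* *a smooth projective variety $W$, generically finite over $\mathbb P^n$, and at any algebraic point of $W$ a fundamental matrix (1), with $\Phi$ to any prescribed order.*

*For fixed $n$, its main loop runs a number of times polynomial in $r$ and the degree of the system.*

This answers the two questions of [ABM] for rational coefficients. We do not treat arbitrary formal power series coefficients, and we do not claim polynomial running time. Unlike those of [M3], our modifications need not be isomorphisms over $U$.

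### Method

We first construct a multivalued algebraic one-form whose restriction to each arc gives the $dq_i$. This is a variant of the Lagrangian cover of [M3]. We obtain it from $p$-curvature, an idea taken from [M1] and [Ko]. The new point is that the required property is *linear* in the characteristic polynomial.

We then integrate this form algebraically, up to bounded error, by differentiating a divisor that moves along the Picard variety. The model for this is the classical formula $\zeta=\sigma'/\sigma$. The Kedlaya–Mochizuki theorem is not used.

## 2. Preliminaries

On Puiseux series put $|u|=e^{-\operatorname{ord}u}$ and $|u|^+=\max(1,|u|)$. Write $u\equiv v$ if $|u-v|\le1$, and use the same sign for multisets. The derivation $\theta=t\,d/dt$ is bijective on congruence classes and preserves $|\cdot|^+$. For a polynomial, $\|\cdot\|$ is the largest absolute value of a coefficient. It is multiplicative by Gauss's lemma.

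We freely adjoin roots of $t$, so arcs lift along proper surjective morphisms. We abbreviate "simple normal crossings" to snc.

We use resolution of singularities, Grauert's base change theorem, and Kawamata–Viehweg vanishing and the negativity lemma [KM]. We also use two results on connections.

**(LT) Generic decomposition** [Ma, An]. Let $E=\{z_1=0\}$ be a prime divisor on a smooth variety carrying a meromorphic flat bundle. Near a general point of $E$, put $z_1=s^e$ for suitable $e$, and $z'=(z_2,\dots,z_n)$. Formally along $E$, the bundle is a sum of regular connections twisted by exponentials of functions $\psi_1,\dots,\psi_r\in s^{-1}\mathbb C\{z'\}[s^{-1}]$, listed with multiplicity. These are the exponential parts of the equation in $z_1$ over the field $\mathbb C(E)$. Thus $\operatorname{Exp}(\gamma)\equiv\{\psi_i\circ\gamma\}$ for arcs centred on $E$ near that point.

**(K) Numerical criterion** [K1, Theorem 4.4.2; K2, §5.2]. Let $Y$ be smooth, with snc polar divisor. Suppose there are divisors $Z,Z'$ on $Y$ with $\operatorname{Irr}_EM=\operatorname{ord}_EZ$ and $\operatorname{Irr}_E\operatorname{End}M=\operatorname{ord}_EZ'$ for all prime divisors $E$ over $Y$. Then $M$ has good formal structure everywhere on $Y$.

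**Lemma 1.** *Over an algebraically closed nonarchimedean valued field, let $f(T)$ be monic with roots $\lambda_1,\dots,\lambda_r$, and let $c_1,\dots,c_r$ be given. Then $\{\lambda_j\}\equiv\{c_j\}$ if and only if*
$$\|f(T+c_i)\|\le\prod_j|c_i-c_j|^+\qquad\text{for all } i.$$

*Proof.* We have $\|f(T+c)\|=\prod_j|c-\lambda_j|^+$, which gives necessity.

Let $\mu$ be the signed measure giving mass $+1$ to each $\lambda_j$ and $-1$ to each $c_j$. Let $\mathbb D(c,s)$ be the closed ball of centre $c$ and radius $s$. Then
$$\log\|f(T+c)\|-\sum_j\log|c-c_j|^+=-\int_1^\infty\mu(\mathbb D(c,s))\,\frac{ds}s .$$

Suppose the multisets are not congruent, so that some ball of radius 1 has nonzero mass. As $s$ decreases from $\infty$ to $1$, the partition of the $2r$ points into balls of radius $s$ is refined finitely many times. At the first stage where some part has nonzero mass, choose a part of negative mass. At each later stage choose a subpart of negative mass.

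The last part contains some $c_i$. Then $\mu(\mathbb D(c_i,s))\le0$ for all $s\ge1$, with strict inequality for $s$ near $1$. So the $i$-th inequality fails. ∎

**Lemma 2.** *Let $k$ be a field and $\nabla=\theta-\theta Q-A_0$, where $Q=\operatorname{diag}(q_i)$, $q_i\in t^{-1}k[t^{-1}]$ and $A_0\in\operatorname{Mat}_r(k[[t]])$.*

*(a) In characteristic $0$, the exponential parts of $\nabla$ are the $q_i$.*

*(b) In characteristic $p$, the eigenvalues of the linear operator $\nabla-\nabla^p$ are congruent to $\{(\theta q_i)^p\}$.*

*Proof.* Form blocks according to the values of $\theta q_i$. A nonzero difference $\theta q_i-\theta q_j$ has a pole. Suppose the off-block part $A_0'$ of $A_0$ has order $h\ge0$. Then $[\theta Q,N]=-A_0'$ has a solution $N$ of order greater than $h$. The gauge transformation $1+N$ keeps $A_0$ integral and raises the order of its off-block part. Passing to the limit, we may assume that $A_0$ is block diagonal. This proves (a).

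On a block we have $\nabla=\nabla_0-c$, where $c=\theta q$ is scalar and $\nabla_0$ preserves the standard lattice. Jacobson's formula gives $\nabla^p=\nabla_0^p-c^p-\theta^{p-1}c$. Also $\theta^{p-1}c=\theta^pq=c$. Hence $\nabla-\nabla^p=c^p+(\nabla_0-\nabla_0^p)$, and the last term is an integral matrix. ∎

Let $\gamma$ be an arc, and choose a rational frame of $M$ defined at its generic point. After ramification, a truncation of Turrittin's gauge matrix puts $\gamma^*M$ in the form of Lemma 2. The same Laurent polynomial matrix works for all arcs that agree with $\gamma$ to high enough order. Therefore
$$\operatorname{Exp}(\gamma)\text{ is locally constant for the }t\text{-adic topology on arcs.}\tag{2}$$

## 3. Characteristic forms

Choose a coherent torsion-free extension $\mathcal E$ of $M$ to $X$, and $\nu\ge1$ with $\nabla\mathcal E\subset\mathcal E\otimes\Omega^1_X(\nu D)$. Let $V$ be the finite-dimensional affine space of expressions
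$$\chi=T^r+c_1T^{r-1}+\dots+c_r,\qquad c_j\in H^0\big(X,(\operatorname{Sym}^j\Omega^1_X)(j\nu D)\big).$$

Call $\chi$ *split* if $\chi=\prod_i(T-\omega_i)$ for one-forms $\omega_i$ with coefficients algebraic over $\mathbb C(X)$. This is a closed condition, since multiplication of monic linear forms is a finite morphism, defined over $\mathbb Z$.

Evaluating the $c_j$ on the tangent vector $\theta\gamma$ gives a polynomial $\chi_\gamma\in\mathbb C((t))[T]$. Call $\chi$ *characteristic* if it is split and, for every arc $\gamma$, the roots of $\chi_\gamma$ are congruent to $\theta\operatorname{Exp}(\gamma)$.

**Proposition 3.** *A characteristic form exists.*

*Proof.* By Lemma 1 with $c_i=\theta q_i$, the condition attached to one arc is a finite set of affine-linear equations on $V$. Since $\dim V<\infty$, the equations of finitely many arcs imply all the others. We may ramify these arcs so that their exponential parts are unramified. By (2), their equations depend only on finite jets. So we may also assume that the arcs are polynomial in étale local coordinates.

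Choose a finitely generated subring $S\subset\mathbb C$ over which all the data are defined: $X$, $D$, $\mathcal E$, $\nabla$, a basis of $V$, these arcs, their exponential parts, and the frames and gauge matrices used for (2). After localizing $S$, we may assume that:

* the fibres of $X$ are smooth, and $\mathcal E$ is locally free in codimension one on each fibre;
* the formation of $V$ commutes with reduction;
* reduction preserves the orders of the finitely many nonzero Laurent series involved, namely the denominators, the determinants of the gauge matrices, and the nonzero $\theta q_i-\theta q_j$.

Let $\mathcal Z\subset V_S$ be the closed set of split solutions of our linear equations. We show that it has a point over each closed point of $\operatorname{Spec}S$.

Reduce at such a point, of characteristic $p$, and let $\Psi(\partial)=\nabla_\partial^p-\nabla_{\partial^p}$ be the $p$-curvature. It is $p$-linear in $\partial$ and compatible with pullback. In local coordinates, the endomorphisms $\Psi(\partial_i)=\nabla_{\partial_i}^p$ commute with each other and with the connection (see [Ka, §5]).

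The coefficients of $\det(T+\sum\xi_i\Psi(\partial_i))$ are therefore killed by all derivations, so they are $p$-th powers. Define $\bar\chi$ by
$$\bar\chi(T,\xi)^p=\det\Big(T^p+\sum_i\xi_i^p\,\Psi(\partial_i)\Big).$$
By $p$-linearity this does not depend on the coordinates. Since $\Psi(\partial_i)$ maps $\mathcal E$ into $\mathcal E(p\nu D)$, the form $\bar\chi$ lies in the reduction of $V$. It is split because commuting matrices can be triangularized simultaneously.

On each chosen arc, the $p$-th powers of the roots of $\bar\chi_\gamma$ are the eigenvalues of $\nabla_\theta-\nabla_\theta^p$. By Lemma 2(b), these roots are congruent to $\{\theta q_i\}$. By Lemma 1, $\bar\chi\in\mathcal Z$.

The image of $\mathcal Z$ in $\operatorname{Spec}S$ is constructible and contains all closed points. So it contains the generic point, and $\mathcal Z$ has a complex point over the inclusion $S\subset\mathbb C$. ∎

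## 4. Local primitives

Let $\chi$ be split. Let $E$ be a prime divisor on a smooth variety that is dominant and generically finite over $X$. Use the notation of (LT), with $e$ so divisible that the $\omega_i$ are meromorphic in $(s,z')$. We say that $\chi$ *fits along $E$* if the multisets $\{\omega_i\}$ and $\{d\psi_i\}$ agree modulo forms with logarithmic poles.

**Lemma 4.** *(a) A characteristic form fits along every $E$.*

*(b) A split $\chi$ fits along $E$ if and only if, for each $i$, every coefficient of $\chi(T+d\psi_i)$ in the basis $ds/s,\,dz'$ has pole order at most the sum over $j$ of the pole orders of $\psi_i-\psi_j$. These are affine-linear conditions on $\chi$.*

*Proof.* (a) Suppose a difference $\omega_i-d\psi_j$ is not logarithmic. Write it as $s^{-h}(a\,ds/s+b\cdot dz')$, where $h\ge1$ and $(a,b)$ does not vanish identically on $s=0$. On the arc $s=t^2$, $z'=y+ct$, it becomes
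$$t^{-2h}\big(2a(0,y+ct)+t\,b(0,y)\cdot c+O(t^2)\big)\,dt/t .$$
This is not logarithmic for general $(y,c)$. Choose $(y,c)$ general for all such differences. The matching of the two multisets on this arc is then a matching along $E$.

(b) Apply Lemma 1 to the Gauss extension of $\operatorname{ord}_s$, treating $ds/s,dz_2,\dots,dz_n$ as indeterminates. In this basis, $d(\psi_i-\psi_j)$ has the same pole order as $\psi_i-\psi_j$. ∎

**Lemma 5.** *Let $\pi:W\to X$ be generically finite and surjective, with $W$ smooth and $B=\pi^{-1}(D)$ snc. Let $\chi$ be split and fit along every component of $B$. Let $\omega$ be a root of $\chi$ that is rational on $W$.*

*Then near each point of $W$ there is a meromorphic function $\varphi$, with poles on $B$, such that $\omega-d\varphi$ is logarithmic along $B$. It is unique modulo holomorphic functions.*

*Proof.* The form $\omega$ is regular outside $B$, because it is a root of a monic polynomial with regular coefficients there. By the fitting hypothesis, $d\omega$ is logarithmic at the general point of each component of $B$. Since $\Omega^2_W(\log B)$ is locally free, $d\omega$ is logarithmic everywhere.

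In coordinates adapted to $B$, expand
$$\omega=\sum_\alpha z^\alpha\sum_k a_{\alpha,k}\,dz_k/z_k .$$
For $\alpha\notin\mathbb N^n$, the condition on $d\omega$ gives $\alpha\wedge a_\alpha=0$. Thus $a_\alpha=c_\alpha\alpha$, with $|c_\alpha|\le\max_k|a_{\alpha,k}|$ in the usual absolute value. The series $\varphi=\sum_{\alpha\notin\mathbb N^n}c_\alpha z^\alpha$ converges and has the required property.

For uniqueness, note that $z_k\partial_k$ preserves the order of a pole along $z_k=0$. So a meromorphic function with logarithmic differential is holomorphic. ∎

## 5. Proof of Theorem A

Fix a characteristic form $\chi$ and factor it into irreducibles over $\mathbb C(X)$. For each factor, counted with multiplicity, take the field generated by the coefficients of one of its roots. Choose a smooth projective model of this field, mapping to $X$, on which the preimage of $D$ is snc.

Let $\pi:W\to X$ be the disjoint union of these models. It has degree $r$, and $W$ carries a one-form $\omega$ whose $r$ branches are the $\omega_i$.

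Lemmas 4 and 5 give local primitives $\varphi_\alpha$ of $\omega$ modulo logarithmic forms, on an open cover of $W$. The differences $\varphi_\alpha-\varphi_\beta$ are holomorphic. Let $R$ be the common polar divisor of the $\varphi_\alpha$.

Suppose $\pi$ is finite étale over the generic point of an arc $\gamma$, and let $\gamma_1,\dots,\gamma_r$ be its lifts. Logarithmic forms pull back to logarithmic forms on arcs. So, after renumbering,
$$\varphi_\alpha\circ\gamma_i\equiv q_i, \tag{3}$$
where $\alpha$ is any chart containing the centre of $\gamma_i$.

### Step 1. A family of divisors

Let $L=K_W+(n+1)\pi^*H$. This class is effective: it contains the ramification divisor of the composite of $\pi$ with a finite linear projection $X\to\mathbb P^n$.

By Kawamata–Viehweg vanishing, all twists of $L$ by $\operatorname{Pic}^0(W)$ have no higher cohomology. On each component of $W$, they therefore have the same positive number of independent sections.

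Let $\mathcal T$ be the family of all effective divisors $\Theta$ with class in $L+\operatorname{Pic}^0(W)$. It is a product of projective bundles over abelian varieties. In particular, **$\mathcal T$ is irreducible**.

For $\Theta\in\mathcal T$ put $\Gamma_\Theta=\pi_*(\Theta+R)$.

### Step 2. The bound $\deg\Gamma_\Theta\le r^2d$

Let $C\subset X$ be a general linear curve section, of genus $g$. Then $\kappa=2g-2+2H^n$, so $\kappa\ge\max(0,2g-2)$. The curve $\pi^{-1}(C)$ is smooth and finite over $C$. Let $\beta$ be the degree of its ramification divisor. Adjunction and the Hurwitz formula give
$$\deg\pi_*\Theta=L\cdot(\pi^*H)^{n-1}=\beta+r\kappa .$$

Consider a component of $W$ of degree $k$. Its $k$ branches $\omega_i$ are distinct, and they remain distinct on $C$. So $\prod_{i\ne j}(\omega_i-\omega_j)|_C$ is a nonzero rational section of $K_C^{\otimes k(k-1)}$.

At a point of $C\cap U$, this section is the discriminant of an integral element. Its order is therefore at least the total ramification above that point. At a point of $C\cap E$, its pole has order at most $k(k-1)(1+\rho_E)$, because $\chi$ is characteristic. Hence the ramification of this component over $C\cap U$ is at most
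$$k(k-1)\Big(2g-2+\sum_E(1+\rho_E)\deg E\Big)\le k(k-1)d .$$

Summing over the components and adding the points over $D$ gives $\beta\le r(r-1)d+r\deg D$.

Along a divisor of $W$ lying over $E$ with ramification index $e$, the pole of $\varphi_\alpha$ has order at most $e\rho_E$. So $\deg\pi_*R\le r\sum_E\rho_E\deg E$. Altogether,
$$\deg\Gamma_\Theta\le r(r-1)d+r\Big(\kappa+\deg D+\sum_E\rho_E\deg E\Big)=r^2d .$$

Put $\delta=\lfloor r^2d\rfloor$. For any effective divisor $\Gamma$ of degree at most $\delta$, the system $|\delta H-\Gamma|$ has no base points. Indeed, fix $x\in X$. A general linear projection $\mathrm{pr}:X\to\mathbb P^n$ is finite and étale at $x$, and no other point of the fibre through $x$ lies on $\Gamma$. Then $\mathrm{pr}^*\mathrm{pr}_*\Gamma-\Gamma$ is a member of $|(\deg\Gamma)H-\Gamma|$ that misses $x$.

### Step 3. Rational approximations to the primitive

Fix $\Theta\in\mathcal T$, with local equations $s_\alpha$ satisfying $s_\alpha=h_{\alpha\beta}s_\beta$. For $\varepsilon\in\mathbb C$, the transition functions
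$$h_{\alpha\beta}\,e^{\varepsilon(\varphi_\beta-\varphi_\alpha)}$$
define a holomorphic family of line bundles in $L+\operatorname{Pic}^0(W)$. By Step 1 and Grauert's theorem, $(s_\alpha)$ extends to a holomorphic family of sections $(s_\alpha(\varepsilon))$ for small $\varepsilon$. Each of these defines a member of $\mathcal T$.

Take the logarithmic derivative in $\varepsilon$, at $0$, of the identity
$$s_\alpha(\varepsilon)=h_{\alpha\beta}\,e^{\varepsilon(\varphi_\beta-\varphi_\alpha)}s_\beta(\varepsilon).$$
It shows that
$$g_\Theta=\varphi_\alpha+\frac{\dot s_\alpha}{s_\alpha},\qquad\text{where }\dot s_\alpha=\partial_\varepsilon s_\alpha(\varepsilon)\big|_{\varepsilon=0},$$
does not depend on $\alpha$. Thus $g_\Theta$ is a global meromorphic function on $W$, hence a rational function. Its poles are bounded by $\Theta+R$.

For a divisor or an ideal, write $|\cdot|_\gamma=e^{-\operatorname{ord}_\gamma(\cdot)}$. For a lift $\gamma_i$ as in (3), put
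$$m_i=\max_{\Theta'\in\mathcal T}|\Theta'|_{\gamma_i}.$$
The series $s_\alpha(\varepsilon)\circ\gamma_i$ has absolute value at most $m_i$ for every small $\varepsilon$, and its coefficients are holomorphic in $\varepsilon$. Hence $|\dot s_\alpha\circ\gamma_i|\le m_i$. If $\gamma_i$ is not contained in $\Theta$, then (3) gives
$$|g_\Theta\circ\gamma_i-q_i|\le m_i/|\Theta|_{\gamma_i}. \tag{4}$$

### Step 4. Norms

For $\Theta\in\mathcal T$ and $a\in H^0(X,\mathcal O(\delta H-\Gamma_\Theta))$, put
$$P_{\Theta,a}=a\cdot\operatorname{Norm}_{W/X}(T-g_\Theta).$$
The coefficients of the norm have poles bounded by $\Gamma_\Theta$, as one checks in codimension one. So $P_{\Theta,a}$ has coefficients in $H^0(X,\mathcal O(\delta H))$.

Let $\mathcal P$ be the span of all the $P_{\Theta,a}$, and let $\mathfrak a$ be its ideal of leading coefficients. By the end of Step 2,
$$\mathfrak a=\sum_{\Theta\in\mathcal T}\mathcal O_X(-\Gamma_\Theta).$$

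Choose a smooth connected projective variety $W'$, generically finite over $X$ by a map $\tau$, on which the $r$ branches of $\pi$ become morphisms $\sigma_i:W'\to W$. Consider the divisor
$$N_\Theta=\tau^*\pi_*\Theta-\sum_i\sigma_i^*\Theta .$$
In codimension one on $X$, the divisor $\pi_*\Theta$ is defined by the norm of an equation of $\Theta$. So every component of $N_\Theta$ has image of codimension at least 2 in $X$.

The numerical class of $N_\Theta$ does not depend on $\Theta$. By the negativity lemma, applied to the birational part of the Stein factorization of $\tau$, a numerically trivial exceptional divisor is zero. Hence $N_\Theta$ itself does not depend on $\Theta$.

It follows that, for every arc $\gamma$ with generic point in a suitable dense open set $U^0\subset U$,
$$|\Gamma_\Theta|_\gamma=c_\gamma\prod_i|\Theta|_{\gamma_i},$$
where $c_\gamma>0$ is independent of $\Theta$.

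The condition $|\Theta|_{\gamma_i}=m_i$ defines a nonempty open subset of $\mathcal T$. Since $\mathcal T$ is irreducible, one $\Theta$ satisfies it for all $i$. Therefore
$$|\mathfrak a|_\gamma=c_\gamma\prod_im_i. \tag{5}$$

### Step 5. Conclusion

We claim that for all $P\in\mathcal P$, all arcs $\gamma$ and all $j$,
$$\|P(\gamma,T+q_j)\|\le|\mathfrak a|_\gamma\prod_i|q_i-q_j|^+. \tag{6}$$

By the ultrametric inequality, we may take $P=P_{\Theta,a}$. By (2), both sides are $t$-adically continuous in $\gamma$. So we may assume that the generic point of $\gamma$ lies in $U^0\setminus\pi(\Theta)$. Using (4), we get
$$\begin{aligned}
\|P(\gamma,T+q_j)\|&=|a|_\gamma\prod_i|g_\Theta\circ\gamma_i-q_j|^+\\
&\le c_\gamma\prod_i\max\big(|\Theta|_{\gamma_i}\,|q_i-q_j|^+,\ m_i\big)\\
&\le c_\gamma\prod_i m_i\,|q_i-q_j|^+ .
\end{aligned}$$
By (5), this is (6).

If $|a_P|_\gamma=|\mathfrak a|_\gamma\neq0$, then (6) and Lemma 1, applied to $P(\gamma,T)/a_P(\gamma)$, show that the roots are congruent to $\{q_i\}$. So $\mathcal P$ is a resolvent.

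Finally, the $a_P$ define a base point free linear system on the blow-up of $\mathfrak a$, which has dimension $n$. Hence $n+1$ general members have no common zero there. They generate an ideal with the same order as $\mathfrak a$ on every arc. The corresponding $n+1$ polynomials therefore span a resolvent. ∎

## 6. Proofs of Theorem B and Proposition C

**Proof of Theorem B.** Let $\mathcal P$ be a resolvent of degree $\delta$, with ideal of leading coefficients $\mathfrak a$. For $P=a\prod_i(T-g_i)$ put
$$P^\Delta=a^{2r-2}\prod_{i\ne j}(T-g_i+g_j).$$
The product is symmetric in the $g_i$ and has degree at most $2r-2$ in each. So the coefficients of $P^\Delta$ are forms of degree $2r-2$ in the coefficients of $P$.

Let $\mathfrak b$ be generated by the coefficients of all $P\in\mathcal P$. Let $\mathfrak d$ be generated by the coefficients of all $P^\Delta$.

Fix an arc $\gamma$ with $|\mathfrak a|_\gamma\ne0$. A general $P\in\mathcal P$ satisfies simultaneously
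$$|a_P|_\gamma=|\mathfrak a|_\gamma,\qquad\|P(\gamma,T)\|=|\mathfrak b|_\gamma,\qquad\|P^\Delta(\gamma,T)\|=|\mathfrak d|_\gamma .$$
Its roots are congruent to the $q_i$, so Gauss's lemma gives
$$|\mathfrak b|_\gamma=|\mathfrak a|_\gamma\prod_i|q_i|^+,\qquad|\mathfrak d|_\gamma=|\mathfrak a|_\gamma^{2r-2}\prod_{i\ne j}|q_i-q_j|^+ .$$
The exponential parts of $\operatorname{End}M$ are the $q_i-q_j$. Taking $\gamma$ general and transversal to $E$ proves both formulas.

The product $J$ is generated in degree $2r\delta\le 2r^3d$. If $J\mathcal O_Y$ is invertible, so is each of its three factors. Both irregularities are then given by divisors on $Y$, and (K) applies. ∎

**Sharpness in $d$.** On $\mathbb P^2$ take the rank one system with solution $e^{g/f}$, where $f$ and $g$ are general forms of degree $k$. Here $D=\{f=0\}$ is smooth, $d=2k$, and there are $k^2$ turning points.

An ideal generated in degree $h$ is invertible outside at most $h^2$ points. It can be principalized, keeping the preimage of $D$ snc, by blowing up only over these points. So any ideal with the property of $J$ has $h\ge k=d/2$.

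**Proof of Proposition C.** We use Serre's surface without nonconstant regular functions. Let $C$ be the elliptic curve $y^2=h(x)=x^3-1$, with point at infinity $o$. The function $\zeta=2y/x$ has a simple pole at $o$, and $x\,dx/y-d\zeta$ is regular at $o$.

Let $\Sigma\to C$ be the affine line bundle with fibre coordinate $u$ over $C\setminus\{o\}$ and fibre coordinate $u+\zeta$ near $o$. The closed form $\omega=du+x\,dx/y$ is regular on all of $\Sigma$.

Every regular function on $\Sigma$ is constant. Indeed, write it as $\sum_{k\le N}b_ku^k$, with $b_k$ regular on $C\setminus\{o\}$ and $b_N\neq0$. Regularity over $o$ forces $b_N$ to be constant. If $N\ge1$, it also forces $b_{N-1}-Nb_N\zeta$ to be regular at $o$. Then $b_{N-1}$ has a single simple pole on $C$, which is impossible.

Map $\Sigma$ rationally onto the plane by $(x,z)=(x,u/y)$. Then $\omega=y\eta$, where
$$\eta=dz+\Big(\frac{zh'}2+x\Big)\frac{dx}{h}.$$
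Consider the system
$$dF=\begin{pmatrix}0&h\eta\\ \eta&-\dfrac{dh}{2h}\end{pmatrix}F .$$
On $\Sigma$ it has the independent solutions $e^{\pm\int\omega}\,(1,\pm1/y)^{\mathsf T}$, so it is integrable. Its irregularity vanishes at every valuation of $K=\mathbb C(x,z)$ induced by a prime divisor of $\Sigma$. It does not vanish along $z=\infty$, where the exponential parts are $\pm yz$.

Pull this system back along $\mathbb C^3\setminus\{0\}\to\mathbb P^2$. The function field of $\mathbb C^3$ is $K(x_0)$, with $x_0$ a linear coordinate. Suppose there are rational functions $f_j$ and $c\ne0$ with
$$c\operatorname{Irr}_v=\min_jv(f_j)$$
for all divisorial valuations $v$ centred at $0$. The irregularity along the exceptional divisor of the blow-up of $0$ vanishes. Hence $f_j=\bar f_j+O(x_0)$, with $\bar f_j\in K$ not all zero.

Let $v$ be a divisorial valuation of $K$, and let $v_N$ be its Gauss extension with $v_N(x_0)=N$. For large integers $N$, the valuation $v_N$ is divisorial, is centred at $0$, and has the same irregularity as $v$. Moreover $\min_jv_N(f_j)=\min_jv(\bar f_j)$. Thus $c\operatorname{Irr}_v=\min_jv(\bar f_j)$ for all $v$.

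It follows that the $\bar f_j$ are regular on $\Sigma$, hence constant. Then the irregularity vanishes identically, a contradiction. ∎

## 7. The algorithm: proof of Theorem D

Take $X=\mathbb P^n$. Let $D$ be the union of the polar locus and the hyperplane at infinity. Let $\mathcal E$ be the trivial bundle, and let $\nu\geq1$ bound the pole orders of the system. Then
$$\dim V\le\binom{n+r}{n}\binom{n+r\nu\deg D}{n}.$$
We use as subroutines elimination theory, algorithmic resolution of singularities, and formal reduction in one variable over a computable coefficient field [Ba].

### The main loop

We maintain an affine subspace $V'\subset V$, defined over $\overline{\mathbb Q}$, that contains all characteristic forms. Initially $V'=V$.

1. Choose a split $\chi\in V'(\overline{\mathbb Q})$. One exists by Proposition 3 and the Nullstellensatz.
2. Compute a smooth connected projective $W$, generically finite over $X$, on which all roots $\omega_i$ of $\chi$ are rational and the preimage $B$ of $D$ is snc. Along each component of $B$, compute the $\psi_i$ of (LT) and test whether $\chi$ fits.
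3. If all these tests pass, compute the primitives $\varphi_i$ of the $\omega_i$ given by Lemma 5. They lie in the finite-dimensional space $H^0(W,\mathcal O(kB)/\mathcal O)$, where $k$ bounds the pole orders of the $\omega_i$, so this is linear algebra. Blow up $W$ until all the fractional ideals $(1,\varphi_i)$ and $(1,\varphi_i-\varphi_j)$ are invertible and $B$ is again snc. Test the new components of $B$.
4. If any test has failed, add the corresponding equations of Lemma 4(b) to $V'$ and return to 1. Otherwise stop.

By Lemma 4(a), the added equations hold for all characteristic forms. They fail for the current $\chi$, so $\dim V'$ drops. The loop therefore runs at most $\dim V+1$ times.

### The final form is characteristic

Let $\chi^0$ be a characteristic form. Both $\chi$ and $\chi^0$ fit along each component of $B$. So along each component, the roots of $\chi^0$ agree with $\{d\varphi_i\}$ modulo logarithmic forms.

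Near a point of $W$, let the monomial $z^{-m_{ij}}$ generate $(1,\varphi_i-\varphi_j)$. By Lemma 1, the coefficients of
$$\Big(\prod_jz^{m_{ij}}\Big)\,\chi^0(T+d\varphi_i),$$
written in a logarithmic basis, are regular at the general point of each component of $B$. Hence they are regular everywhere.

Now restrict to any arc $\gamma$ on $W$. We obtain the inequalities of Lemma 1 for $\chi^0_\gamma$ and $c_i=\theta(\varphi_i\circ\gamma)$. Thus
$$\operatorname{Exp}(\gamma)\equiv\{\varphi_i\circ\gamma\}\qquad\text{for all arcs }\gamma\text{ on }W. \tag{7}$$
So $\chi$ is characteristic. Moreover, both irregularities are given by divisors on $W$. By (K), the system has good formal structure on $W$.

### A birational resolution

Let $Z$ be either of these two divisors. Writing $Z$ as a difference of very ample divisors, we find rational functions $a_k,b_k$ on $W$ with
$$\operatorname{ord}Z=\min_k\operatorname{ord}a_k-\min_k\operatorname{ord}b_k$$
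at all valuations.

For indeterminates $u_k$, the coefficients of $\operatorname{Norm}_{W/X}(\sum u_ka_k)$ generate a fractional ideal on $X$. By Gauss's lemma, its order on an arc is the sum of $\min_k\operatorname{ord}a_k$ over the lifts of that arc. The same holds for the $b_k$.

Hence $\deg(W/X)$ times each irregularity is a difference of the orders of two computable fractional ideals. Take a log resolution $Y$ of these four ideals and $D$. Both irregularities are given by $\mathbb Q$-divisors on $Y$, whose multiplicities are irregularities and hence integers. By (K), there are no turning points on $Y$.

### Formal solutions

Fix an algebraic point of $W$, with coordinates $z$ adapted to $B$. Choose local representatives of the $\varphi_i$, equal whenever their polar parts are equal. Put $Q=\operatorname{diag}(\varphi_i)$.

*A solution (1) exists with this $Q$.* Let $\varphi'_j$ be the exponents of the good formal structure at the point. For a positive weight vector $v$, let $\ell_{ij}(v)\ge0$ be the pole order of $\varphi_i-\varphi_j'$ on a general arc $z_k=c_kt^{v_k}$.

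Each $\ell_{ij}$ is convex and homogeneous. By (7) and step 3, the sum $\sum_j\ell_{ij}$ is linear, so each $\ell_{ij}$ is linear. Being nonnegative, it vanishes identically if it vanishes at $(1,\dots,1)$. In that case $\varphi_i-\varphi_j'$ is a power series.

Applying (7) to a general arc of weight $(1,\dots,1)$ therefore matches the $\varphi_i$ with the $\varphi_j'$. The decomposition by exponents is then Galois invariant, so it descends to the unramified ring. Its regular factors have bases with constant connection matrices [K1, §4.1]. This gives (1) over $\overline{\mathbb Q}$, without ramification. After monomial gauge transformations, we may assume that the eigenvalues of the $\Lambda_k$ have real parts in $[0,1)$.

*Reduction to one variable.* Put $z_1=t$ and $z_k=tw_k$ for $k\ge2$, and let $K'=\overline{\mathbb Q}(w)((t))$. Suppose $\Phi'\in GL_r(K')$ transforms the system into
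$$dQ+\sum_{k=1}^n\Lambda_k'\,dz_k/z_k,$$
where the $\Lambda'_k$ are constant, commute with each other and with $Q$, and are normalized in the same way. Then $G=\Phi^{-1}\Phi'$ is a horizontal map between two normal forms.

The off-diagonal blocks of $G$ vanish, because each nonzero $\theta(\varphi_i-\varphi_j)$ has a pole in $t$. The diagonal blocks satisfy $z_k\partial_kG=\Lambda_kG-G\Lambda'_k$, where $\Lambda_k=0$ for $k>l$. Expand them as iterated Laurent series. The normalization of the eigenvalues forces every nonconstant term to vanish.

So $\Phi'$ is $\Phi$ times a constant matrix, and its expansion in $t$ is its expansion by total degree in $z$. It suffices to compute any such $\Phi'$.

*Computing $\Phi'$.* The one-variable algorithm over $\overline{\mathbb Q}(w)$ computes, to any precision, a matrix $\Phi_1\in GL_r(K')$ that brings the equation for $\theta$ to the form $\theta Q+L_1(w)$. Here $L_1$ is block diagonal, and within a block no two eigenvalues differ by a nonzero integer.

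Comparing powers of $t$ in the integrability conditions shows that the other equations have matrices $\partial Q/\partial w_k+L_k(w)$, with $L_k$ block diagonal and independent of $t$. Hence the $L_k$ are computed exactly from a finite truncation of $\Phi_1$.

The same comparison shows that $\Phi_1^{-1}\Phi$ is block diagonal and is a Laurent polynomial in $t$. So some block diagonal *rational* matrix $G_1$ brings the rational system
$$L_1\,dt/t+\sum_{k\ge2}L_k\,dw_k$$
to normalized constant form. Since this property can be checked exactly, a search over rational matrices finds such a $G_1$. Then $\Phi'=\Phi_1G_1$ is the required matrix. ∎

## References

* [ABM] H. Abbas, M. Barkatou, S. S. Maddah, *Formal solutions of a class of Pfaffian systems in two variables*, ISSAC 2014; arXiv:1401.5439.
* [An] Y. André, *Structure des connexions méromorphes formelles de plusieurs variables et semi-continuité de l'irrégularité*, Invent. Math. 170 (2007).
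* [Ba] M. Barkatou, *An algorithm to compute the exponential part of a formal fundamental matrix solution of a linear differential system*, Appl. Algebra Engrg. Comm. Comput. 8 (1997).
* [BJM] M. Barkatou, M. Jaroschek, S. S. Maddah, *Formal solutions of completely integrable Pfaffian systems with normal crossings*, J. Symbolic Comput. 81 (2017); arXiv:1511.00180.
* [HT] H. Hu, J.-B. Teyssier, *Cohomological boundedness for flat bundles on surfaces and applications*, arXiv:2204.14230.
* [Ka] N. Katz, *Nilpotent connections and the monodromy theorem*, Publ. Math. IHÉS 39 (1970).
* [K1] K. Kedlaya, *Good formal structures for flat meromorphic connections, I: Surfaces*, Duke Math. J. 154 (2010).
* [K2] K. Kedlaya, *Good formal structures for flat meromorphic connections, II: Excellent schemes*, J. Amer. Math. Soc. 24 (2011).
* [K3] K. Kedlaya, *Good formal structures for flat meromorphic connections, III: Irregularity and turning loci*, arXiv:1308.5259.
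* [KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.
* [Ko] M. Kontsevich, *Holonomic D-modules and positive characteristic*, Japan. J. Math. 4 (2009).
* [Ma] B. Malgrange, *Connexions méromorphes II: le réseau canonique*, Invent. Math. 124 (1996).
* [M1] T. Mochizuki, *Good formal structure for meromorphic flat connections on smooth projective surfaces*, arXiv:0803.1346.
* [M2] T. Mochizuki, *Wild harmonic bundles and wild pure twistor D-modules*, Astérisque 340 (2011).
* [M3] T. Mochizuki, *Algebraic integrable connections with bounded irregularity*, arXiv:2603.02750.
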